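\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=3pt,itemsep=1pt}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

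\begin{document}
\title[Nef anticanonical divisors and semi-abelian actions]
{A short proof of the structure theorem for nef anticanonical
divisors in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a strongly $F$-regular projective pair in
characteristic $p$, with $-(K_X+\Delta)$ nef of index prime to $p$.
Fan and Zhang showed that a surjection from $X$ to an abelian variety
becomes Zariski locally trivial after an isogeny. When $-(K_X+\Delta)$
is numerically semiample, they showed that it is semiample and that
the surjection becomes a product. We give a short direct proof of both
results. One Frobenius estimate over a curve produces a semi-abelian
variety of automorphisms of $(X,\Delta)$ which is transitive on
$\Alb(X)$, and both results are read off from this action.
\end{abstract}

\maketitle

\section{Introduction}

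The ground field $k$ is algebraically closed, of characteristic $p>0$.

For a complex projective manifold $X$, nefness of $-K_X$ forces the
Albanese morphism $a_X$ to be a fiber bundle:
\begin{itemize}
\item[(i)] $a_X$ is locally trivial in the analytic topology
\cite{Cao19};
\item[(ii)] when $K_X\equiv0$, the class $K_X$ is torsion and an
isogeny turns $a_X$ into a product \cite{Kaw85}.
\end{itemize}

In characteristic $p$ every fiber of $a_X$ may be non-reduced. We
consider pairs satisfying the following condition.
\begin{itemize}
\item[$(\star)$] $(X,\Delta)$ is a strongly $F$-regular projective
pair, and there is an integer $m>0$ prime to $p$ for which
$-m(K_X+\Delta)$ is Cartier and nef.
\end{itemize}
The analogues of (i) and (ii) for such pairs were reached in stages.
\begin{itemize}
\item Patakfalvi and Zdanowicz \cite{PZ19}, Ejiri \cite{Eji23} and
Y.~Zhang \cite{Zha26} obtained isotriviality and splitting theorems
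when the geometric generic fiber is strongly $F$-regular.
\item With no condition on the fibers, Ejiri and Patakfalvi
\cite{EP23} showed that $a_X$ is onto. Splitting over an elliptic
curve was studied in \cite{EP23,Eji23}.
\item J.~Fan and L.~Zhang \cite{FZ26} settled the general case.
\end{itemize}

The proof in \cite{FZ26}, the only one we know of, rests on Ejiri's
numerical flatness theorem \cite[Theorem~4.2]{Eji23}, and through it
on weak positivity and the fiber product trick. It also uses the
classification of numerically flat bundles on abelian varieties, a
separate Frobenius argument in the semiample case, and the main
theorem of \cite{EP23}. This suggests a question.

\begin{ques}
Can the theorems of Fan and Zhang be derived directly from the
definition of strong $F$-regularity?
\end{ques}

We show that they can. The next three statements are
\cite[Theorems~1.1, 1.2 and Corollary~1.3]{FZ26}, and we prove them
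without any of the results just listed.

\begin{thm}\label{thm:abundance}
Assume $(\star)$, and let $D$ be a semiample $\mathbb Q$-Cartier
$\mathbb Q$-divisor with $D\equiv-(K_X+\Delta)$. Then
$D\sim_{\mathbb Q}-(K_X+\Delta)$. In addition, if $f\colon X\to A$ is
a surjection onto an abelian variety and $X_0=f^{-1}(0)$, then for a
suitable isogeny $A'\to A$ there is an $A'$-isomorphism
\[
(X,\Delta)\times_AA'\cong(X_0,\Delta|_{X_0})\times_kA'.
\]
\end{thm}

In the nef case the conclusion holds locally on the base.

\begin{thm}\label{thm:local}
Assume $(\star)$. Let $f\colon X\to A$ be a surjection onto an abelian
variety, and put $X_0=f^{-1}(0)$. For a suitable isogeny $A'\to A$,
each point of $A'$ has a Zariski open neighborhood $U$ with a
$U$-isomorphism
\[
(X,\Delta)\times_AU\cong(X_0,\Delta|_{X_0})\times_kU.
\]
\end{thm}

\begin{cor}\label{cor:fibration}
Under $(\star)$, the morphism $a_X$ is surjective and
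$a_{X*}\cO_X=\cO_{\Alb(X)}$.
\end{cor}

\textbf{Strategy of the proof.}
We deduce all three statements from the following one.

\begin{thm}\label{thm:action}
Under $(\star)$ there is a closed semi-abelian subgroup
$S\subset\Aut(X)$ which preserves $\Delta$, satisfies
$H^0(S,\cO_S)=k$, and has the following property. For each morphism
$f\colon X\to A$ to an abelian variety there is a homomorphism
$\rho\colon S\to A$ such that $f(gx)=f(x)+\rho(g)$, and $f(X)$ is a
translate of $\rho(S)$.
\end{thm}

Let $T$ be the maximal torus of $S$. Local sections of $S\to S/T$ give
the trivializations of Theorem~\ref{thm:local}. In
Theorem~\ref{thm:abundance} the torus is trivial, so there is a global
section, and restricting $D$ to one orbit gives the $\mathbb Q$-linear
equivalence.

To find the automorphisms, we keep $X$ fixed and let a polarization
move along a curve $C$. This gives a line bundle $\cL$ on $X\times C$,
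with direct image $E$ on $C$. For a line subbundle $M\subset E$, we
multiply by $M^s$ and then apply the trace of the relative Frobenius.
For fixed $s$ and large $e$, strong $F$-regularity makes the resulting
map to $F_C^{e*}E$ generically surjective. Comparing degrees shows
that $E$ is strongly semistable (Proposition~\ref{prop:slope}). The
Nullstellensatz then shows that the polarized pairs $(X,\Delta,\cL_z)$,
$z\in C$, are all isomorphic (Proposition~\ref{prop:move}).

\begin{examp}
Let $P$ be a non-torsion line bundle of degree zero on an elliptic
curve $A$, and let $X=\mathbb P(\cO_A\oplus P)$. Then $-K_X$ is nef.
The complement of the two distinguished sections is an extension of
$A$ by $\mathbb G_m$. It acts on $X$ and can serve as $S$. No isogeny
turns $X\to A$ into a product \cite[Section~1]{EP23}, so the torus in
Theorem~\ref{thm:action} cannot be avoided.
\end{examp}

\subsection{Further remarks on earlier work}
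The idea of varying the polarization on a constant family is taken
from \cite{FZ26}, whose authors credit it to GPT-6-Astra. We also
borrow from that paper the use of rigidity and of determinants of
direct images, and the idea of reaching $\Delta$ through $K_X$ and
$-(K_X+\Delta)$.

Numerical flatness as a route to isotriviality goes back to
\cite{Cao19} and, over curves in characteristic $p$, to \cite{PZ19}.
The conclusion of Proposition~\ref{prop:slope} is essentially known
from \cite{PZ19,Eji23}; our contribution is its short proof. Relative
traces with target $F^{e*}E$ appear in \cite{PSZ18,Eji17}, and
Lemma~\ref{lem:trace} is a variant of \cite[Corollary~2.23]{Pat14}.
Lemma~\ref{lem:isom} writes out the usual comparison of two fiber
functors on a Tannakian category \cite{Nor76,DM82}, a formalism applied
to isotriviality in \cite{Zha26}.

The description of Albanese morphisms by group actions follows
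\cite{Bri12,Xu20,LX26}. In \cite{LX26,Zha26} homogeneity is deduced
from a bundle structure, whereas we argue in the opposite direction.
Our exclusion of the torus is modeled on the corresponding fact for
complex klt Calabi--Yau pairs \cite[Proposition~4.6]{Amb05},
\cite[Lemma~3.3]{Xu20}.

\section{Notation and conventions}

\begin{itemize}
\item A pair consists of a normal variety and an effective
$\mathbb Q$-Weil divisor. We fix a pair $(X,\Delta)$ and an integer
$m$ as in $(\star)$, and put $d=\dim X$ and $N=-(K_X+\Delta)$. Points
are closed, and fibers of morphisms are scheme-theoretic. As in
\cite{FZ26}, $\Delta|_{X_0}$ is a $\mathbb Q$-almost Cartier divisor;
the proof of Theorem~\ref{thm:local} checks that it is defined.

\item The letter $C$ denotes a smooth connected projective curve. A
\emph{cover} is a finite morphism $\nu\colon C'\to C$ of such curves,
possibly inseparable. The fiber of a vector bundle $V$ at a point $z$
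is written $V_z$.

\item The absolute Frobenius is $F$. Fix $e_0>0$ with
$m\mid p^{e_0}-1$. Call $e\ge0$ \emph{admissible} if $e_0\mid e$, and
write $q=p^e$. For admissible $e$, the dual of
$\cO_X\to F^e_*\cO_X((q-1)\Delta)$ is the trace
\[
\Tr^e\colon F^e_*\cO_X((q-1)N)\longrightarrow\cO_X .
\]
One has
$\Tr^{e+e'}=\Tr^e\circ F^e_*\bigl(\Tr^{e'}\otimes\cO_X((q-1)N)\bigr)$.

\item Strong $F$-regularity means that, given an effective divisor
$\Gamma$, the map
$\cO_X\to F^e_*\cO_X(\lceil(p^e-1)\Delta\rceil+\Gamma)$ is locally
split for some $e>0$. By iterating the splitting, we can replace $e$
by any positive multiple. Dually, for some admissible $e>0$ the trace
restricts to a surjection
\begin{equation}\label{eq:sfr}
F^e_*\cO_X((q-1)N-\Gamma)\longrightarrow\cO_X .
\end{equation}
In particular $\Tr^{e_0}$ is surjective. We call its kernel
$\mathcal B$.
\end{itemize}

We use basic facts on abelian varieties \cite{Mum70} and on Hilbert
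and Picard schemes \cite{FGA05}. In particular,
$\Pic^0(X)_{\mathrm{red}}$ is the dual of $\Alb(X)$, and it contains a
positive power of each numerically trivial line bundle. The other
results we quote are the following.
\begin{enumerate}[(A)]
\item (Fujita vanishing \cite{Fuj83}.) Let $H$ be an ample line bundle
and $\mathcal F$ a coherent sheaf on a projective variety. There is an
$n_0$ such that $H^i(\mathcal F\otimes H^n\otimes P)=0$ for all $i>0$,
all $n\ge n_0$ and all nef line bundles $P$.
\item A tensor product of nef vector bundles on $C$ is nef
\cite{Bar71}. Hence so are symmetric and exterior powers of nef
bundles.
\item Strong $F$-regularity implies that $X$ is Cohen--Macaulay
\cite{HH89} and that $(X,\Delta)$ is klt \cite[Theorem~3.3]{HW02}.
\item A smooth connected algebraic group $G$ has a closed normal
subgroup $S$ with $H^0(S,\cO_S)=k$ and $G/S$ affine
\cite[III.3.8]{DG70}. Since $p>0$, such an $S$ is semi-abelian, that
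is, a commutative extension of an abelian variety by a torus
\cite[Proposition~2.2]{Bri09}.
\item A normal variety with a torus action is covered by stable affine
open subsets \cite{Sum74}.
\end{enumerate}

\section{Numerical flatness and polarized isomorphisms}

\subsection{Numerically flat vector bundles on curves}

For a nonzero vector bundle $V$ on $C$, put
\[
\mu(V)=\inf\frac{\deg Q}{\deg\nu},
\]
where $\nu$ runs over all covers and $Q$ over all line bundle quotients
of $\nu^*V$. Thus $V$ is nef exactly when $\mu(V)\ge0$. The infimum is
finite because some twist of $V$ is globally generated. From the
definition we get, for a line bundle $M$,
\[
\mu(V\otimes M)=\mu(V)+\deg M,\qquad \mu(F^{e*}V)\le p^e\mu(V),
\]
and $\mu(V)\le\mu(W)$ if there is a generically surjective map
$V\to W$. Moreover,
\begin{equation}\label{eq:mu}
\mu(V)\le\deg V/\rk V .
\end{equation}
Indeed, given a rational number $t\le\mu(V)$, choose a cover $\nu$
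carrying a line bundle $M$ of degree $t\deg\nu$. Then
$\nu^*V\otimes M^{-1}$ is nef, so its determinant has degree $\ge0$
by (B).

We call a vector bundle on $C$ \emph{numerically flat} if it is nef of
degree zero; the zero bundle is allowed. By (B), this class is closed
under direct sums, tensor products, and symmetric and exterior powers.
It is closed under duals because
$V^\vee\cong\bigwedge^{\rk V-1}V\otimes(\det V)^{-1}$.

\begin{lem}\label{lem:rank}
Let $\varphi\colon V\to W$ be a map from a nef bundle to a numerically
flat bundle on $C$. Then $\varphi$ has constant rank, and
$\coker\varphi$ is a numerically flat bundle.
\end{lem}

\begin{proof}
Let $I$ be the image and $\bar I$ its saturation in $W$. As quotients
of $V$ and $W^\vee$, the bundles $I$ and $\bar I^\vee$ are nef. Hence
$0\le\deg I\le\deg\bar I\le0$. So $I=\bar I$, and $W/I$ is a nef bundle
of degree zero.
\end{proof}

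\begin{lem}\label{lem:isom}
Let $E$ be a nonzero numerically flat bundle on $C$, and let $n\ge1$.
Let $\varphi_i\colon\Sym^nE\to Q_i$ be finitely many surjections onto
numerically flat bundles, with kernels $K_i$. For any $b,c\in C$ there
is a linear isomorphism $u\colon E_b\to E_c$ such that $\Sym^nu$ maps
$K_{i,b}$ onto $K_{i,c}$ for all $i$.
\end{lem}

\begin{proof}
Put $r=\rk E$ and $R_j=\Sym^j(E_b\otimes_kE^\vee)$. The fiber of $R_j$
at $z$ is the space of forms of degree $j$ on $\Hom(E_b,E_z)$. The
conditions $(\Sym^nu)(K_{i,b})\subset K_{i,z}$ say that $u$ is a common
zero of the forms
\[
u\longmapsto\bigl\langle\lambda,\varphi_i((\Sym^nu)v)\bigr\rangle,
\qquad v\in K_{i,b},\quad\lambda\in Q_{i,z}^\vee .
\]
These forms and the determinant of $u$ define maps of numerically flat
bundles
\[
W:=\bigoplus_iK_{i,b}\otimes_kQ_i^\vee\longrightarrow R_n,
\qquad
\delta:=\det E_b\otimes_k\det E^\vee\longrightarrow R_r .
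\]

Suppose that no common zero over $c$ is invertible. By the
Nullstellensatz, for some large $j$ the map
\[
\delta^{j}\longrightarrow\coker(W\otimes R_{rj-n}\to R_{rj})
\]
vanishes at $c$. By Lemma~\ref{lem:rank} its target is numerically
flat, and by the same lemma the map then vanishes at $b$. So no common
zero over $b$ is invertible. This is false, since the identity of $E_b$
is a common zero. Hence there is an invertible common zero $u$ over
$c$, and the inclusions are equalities for dimension reasons.
\end{proof}

\subsection{The Frobenius estimate}

\begin{defn}
A line bundle $L$ on $X$ is \emph{good} if, for every nef line bundle
$P$, the bundle $L\otimes P$ is very ample, has no higher cohomology,
and satisfies $H^1(X,\mathcal B\otimes L\otimes P)=0$.
\end{defn}

High powers of a very ample bundle are good, by (A) and
Castelnuovo--Mumford regularity. The tensor product of a good bundle
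and a nef line bundle is good. In particular, goodness depends only on
the numerical class.

\begin{lem}\label{lem:trace}
Let $L$ be good and let $\Gamma$ be an effective Cartier divisor on
$X$. For all large admissible $e$, the trace induces a surjection
\[
H^0\bigl(X,L^q((q-1)N-\Gamma)\bigr)\longrightarrow H^0(X,L).
\]
\end{lem}

\begin{proof}
Put $L_e=L^q((q-1)N)$; this bundle is good. Tensoring $\Tr^{e_0}$ with
$L_e$ and using $H^1(\mathcal B\otimes L_e)=0$, we see that
$H^0(L_{e+e_0})\to H^0(L_e)$ is onto. By composition,
$H^0(L_e)\to H^0(L)$ is onto for every admissible $e$.

Choose an admissible $e_1$ for which \eqref{eq:sfr} is surjective, and
let $\mathcal B'$ be its kernel. By (A),
$H^1(\mathcal B'\otimes L_e)=0$ for large $e$. For such $e$ both maps in
\[
H^0(L_{e+e_1}(-\Gamma))\longrightarrow H^0(L_e)\longrightarrow H^0(L)
\]
are onto.
\end{proof}

Let $\pr\colon X\times C\to C$ be the projection, and let $\xi$ be the
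numerical class of a fiber. Divisors on $X$ are pulled back to
$X\times C$ without change of notation. For a $\pr$-ample line bundle
$\cL$, write $\cL_z=\cL|_{X\times\{z\}}$ and
\[
t(\cL)=\max\{t\in\mathbb R\mid\cL-t\xi\text{ is nef}\}.
\]

\begin{prop}\label{prop:slope}
Let $\cL$ be a line bundle on $X\times C$ such that every $\cL_z$ is
good, and let $E=\pr_*\cL$. Then
\[
t(\cL)=\mu(E)=\deg E/\rk E .
\]
In particular, $E$ is nef if $\cL$ is nef, and $E$ is numerically flat
if $t(\cL)=0$.
\end{prop}

\begin{proof}
Write $t=t(\cL)$. For $j\ge1$ and $i\in m\mathbb Z_{\ge0}$, put
$E_{j,i}=\pr_*\cL^j(iN)$. The bundles $\cL_z^j(iN)$ are good, so
$E_{j,i}$ is locally free and commutes with base change.

The map $\pr^*E\to\cL$ is onto. Hence $\cL-\mu(E)\xi$ has nonnegative
degree on every curve dominating $C$. It is positive on curves in
fibers, so
\begin{equation}\label{eq:easy}
\mu(E)\le t .
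\end{equation}

\emph{Step 1. There are constants $j_0$ and $\gamma$ such that
$\mu(E_{j,i})\ge jt-\gamma$ for all $j\ge j_0$ and all $i$.}

Choose a line bundle $H_0$ on $C$ with
$\mathcal A=\cL\otimes\pr^*H_0$ ample. By (A), choose $j_0\ge1$ such
that $H^1(\mathcal A^{j_0}\otimes P)=0$ for all nef $P$, and put
$\beta=j_0(t+\deg H_0)$. For a line bundle $H$ on $C$ we have
\[
\cL^j(iN)\otimes\pr^*H\equiv
j_0\mathcal A+(j-j_0)(\cL-t\xi)+iN+(\deg H+jt-\beta)\xi .
\]
So $H^1(C,E_{j,i}\otimes H)=0$ whenever $j\ge j_0$ and
$\deg H\ge\beta-jt$. It follows that $E_{j,i}\otimes H$ is globally
generated when $\deg H=\lceil\beta-jt\rceil+1$. We may therefore take
$\gamma=\beta+2$.

\emph{Step 2. We have $\mu(E)=t$, and $\deg M\le t$ for every line
subbundle $M\subset E$.}

Let $e$ be admissible, and let $\mathrm{Fr}\colon X\to X^{(e)}$ be the
$e$-fold Frobenius relative to $k$. As $k$ is perfect, $\Tr^e$ can be
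viewed as a map $\mathrm{Fr}_*\cO_X((q-1)N)\to\cO_{X^{(e)}}$. The base
change of $X\times C$ along $F^e\colon C\to C$ is $X^{(e)}\times C$.
Let $\cL'$ be the pullback of $\cL$ to this scheme. Then
$(\mathrm{Fr}\times\mathrm{id})^*\cL'=\cL^q$, and the direct image of
$\cL'$ on $C$ is $F^{e*}E$. Pull $\Tr^e$ back to $X^{(e)}\times C$,
tensor it with $\cL'$ and push it down to $C$. This gives a map
\[
E_{q,q-1}\longrightarrow F^{e*}E
\]
whose fiber at $z$ is, up to the Frobenius twist of the target, the
trace $H^0(\cL_z^q((q-1)N))\to H^0(\cL_z)$.

Let $M\subset E$ be a line subbundle, and let
$\sigma\colon\pr^*M\to\cL$ be the induced map. Fix an integer $s\ge1$
and a point $z\in C$. For $q>s$ consider the composite
\[
M^s\otimes E_{q-s,\,q-1}\xrightarrow{\ \sigma^s\ }E_{q,q-1}
\longrightarrow F^{e*}E .
\]
Its fiber at $z$ is the map of Lemma~\ref{lem:trace} for $L=\cL_z$ and
$\Gamma=s\operatorname{div}(\sigma_z)$. It is therefore generically
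surjective for all large admissible $e$. For these $e$, Step~1 gives
\begin{equation}\label{eq:key}
q\,\mu(E)\ \ge\ s\deg M+(q-s)t-\gamma .
\end{equation}
Dividing by $q$ and letting $e\to\infty$, we get $\mu(E)\ge t$. Thus
$\mu(E)=t$ by \eqref{eq:easy}. Now \eqref{eq:key} reads
$s(\deg M-t)\le\gamma$. Since $s$ is arbitrary and $\gamma$ does not
depend on it, $\deg M\le t$.

\emph{Step 3. Conclusion.}

For a cover $\nu$, the bundle $(\mathrm{id}\times\nu)^*\cL$ satisfies
the hypothesis of the proposition. Its direct image is $\nu^*E$ and its
threshold is $t\deg\nu$. By Step~2, every line subbundle of $\nu^*E$
has degree at most $t\deg\nu$. This says that $\mu(E^\vee)\ge-t$.
Applying \eqref{eq:mu} to $E$ and to $E^\vee$, we obtain
$t\le\deg E/\rk E\le t$.
\end{proof}

\subsection{Moving the polarization}

\begin{prop}\label{prop:move}
Let $L$ and $L'$ be algebraically equivalent good line bundles on $X$.
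Then some automorphism $h$ of $X$ satisfies $h^*L\cong L'$ and
$h^*\Delta=\Delta$.
\end{prop}

\begin{proof}
Joining $L$ and $L'$ by a curve in $\Pic(X)$, we find a line bundle
$\cL$ on some $X\times C$ and points $b,c\in C$ with $\cL_b\cong L$ and
$\cL_c\cong L'$. Every $\cL_z$ is good, so $t(\cL)$ is rational by
Proposition~\ref{prop:slope}. After passing to a cover and twisting by
a line bundle from the curve, we may assume that $t(\cL)=0$. Then
$t(\cL^n)=0$ for all $n\ge1$. By Proposition~\ref{prop:slope}, each
$E_n=\pr_*\cL^n$ is numerically flat, and $\pr_*\cL(lN)$ is nef for
each positive multiple $l$ of $m$.

Put $E=E_1$. The bundle $\cL$ embeds $X\times C$ in $\mathbb P(E)$.
Take $n=l(d+1)+1$, with $l$ so large that
\[
\varphi_1\colon\Sym^nE\longrightarrow E_n
\]
is onto and its kernel cuts out $X\times C$.

Next we encode $\Delta$ in a quotient of $E_n$. Let $x_1,\dots,x_d$ be
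local coordinates on $X_{\reg}$. For local sections $s_0,\dots,s_d$ of
$\cL$, form the Wronskian
\[
\det\Bigl(s_i,\ \frac{\partial s_i}{\partial x_1},\ \dots,\
\frac{\partial s_i}{\partial x_d}\Bigr)_{0\le i\le d}\,
\mathrm dx_1\wedge\dots\wedge\mathrm dx_d .
\]
It is a local section of $\cL^{d+1}(K_X)$ on $X_{\reg}\times C$,
independent of the coordinates and of the trivialization of $\cL$, and
it is $\cO_C$-linear in each $s_i$. Since $lK_X+lN=-l\Delta$, the
product of $l$ Wronskians and a section of $\cL(lN)$ is a section of
$\cL^n(-l\Delta)\subset\cL^n$. Sections of $\cL^n$ extend across the
singular locus by normality, so we get a map
\[
\psi\colon E^{\otimes l(d+1)}\otimes\pr_*\cL(lN)\longrightarrow E_n .
\]
Let $J_z\subset H^0(X,\cL_z^n)$ be the image of $\psi_z$. Because
$\cL_z$ is very ample, the Wronskians of its global sections generate
$\cL_z^{d+1}(K_X)$ on $X_{\reg}$. The bundle $\cL_z(lN)$ is globally
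generated as well. Hence the fixed divisor of the linear system $J_z$
is exactly $l\Delta$.

The source of $\psi$ is nef, so $Q=\coker\psi$ is numerically flat by
Lemma~\ref{lem:rank}. Its fiber at $z$ is $H^0(X,\cL_z^n)/J_z$. Apply
Lemma~\ref{lem:isom} to $\varphi_1$ and to the composite
$\varphi_2\colon\Sym^nE\to E_n\to Q$. We obtain an isomorphism
$u\colon H^0(X,L)\to H^0(X,L')$. As $u$ respects the kernel of
$\varphi_1$, it identifies the two projective embeddings of $X$. So it
is induced by an automorphism $h$ with $h^*L\cong L'$. As $u$ respects
the kernel of $\varphi_2$, we have $h^*J_b=J_c$. Taking fixed divisors
gives $h^*\Delta=\Delta$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
Fix a good line bundle $L$. Let $\widetilde G\subset\Aut(X)$ be the
reduced closed subgroup of those $h$ which preserve $\Delta$ and the
algebraic equivalence class of $L$. The graph of such an $h$ has
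Hilbert polynomial $n\mapsto\chi(X,L^{2n})$ with respect to
$L\boxtimes L$, so $\widetilde G$ is of finite type. By
Proposition~\ref{prop:move}, it acts transitively on the irreducible
variety $L\otimes\Pic^0(X)_{\mathrm{red}}$. Hence so does its neutral
component $G$. Let $S\subset G$ be the subgroup given by (D).

Let $f\colon X\to A$ be a morphism to an abelian variety. The morphism
$(g,x)\mapsto f(gx)-f(x)$ contracts $\{1\}\times X$. By the rigidity
lemma it depends only on $g$, so
\[
f(gx)=f(x)+\rho(g)
\]
for a morphism $\rho\colon G\to A$, which is then a homomorphism. The
abelian variety $\rho(G)/\rho(S)$ is a quotient of the affine group
$G/S$. Thus $\rho(G)=\rho(S)$.

It remains to show that the $G$-invariant morphism
$\bar f\colon X\to\bar A:=A/\rho(G)$ is constant. The sheaf
$\mathcal F=\bar f_*L$ has support $\bar f(X)$. Given
$\alpha\in\Pic^0(\bar A)$, choose $g\in G$ with
$g^*L\cong L\otimes\bar f^*\alpha$. Then
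\[
\mathcal F\otimes\alpha\cong\bar f_*g^*L\cong\mathcal F .
\]
Suppose that $\bar f(X)$ contains a curve, with normalization
$\iota\colon C\to\bar A$. The quotient $V$ of $\iota^*\mathcal F$ by
its torsion has rank $r>0$ and satisfies $V\otimes\iota^*\alpha\cong V$.
Taking determinants, we find that $\iota^*\alpha^r$ is trivial for
every $\alpha$. As $\Pic^0(\bar A)$ is divisible,
$\iota^*\colon\Pic^0(\bar A)\to\Pic^0(C)$ is zero. Its dual
$\Alb(C)\to\bar A$ is then zero, which is impossible because $\iota$ is
not constant.
\end{proof}

From now on $S$ is as in Theorem~\ref{thm:action}, and $T$ is its
maximal torus.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Since $f$ is onto, so is $\rho\colon S\to A$. It factors through the
abelian variety $S/T$. By Poincar\'e reducibility, it restricts to an
isogeny $\pi\colon A'\to A$ on some abelian subvariety $A'\subset S/T$.

The $T$-torsor $S\to S/T$ is Zariski locally trivial. So $A'$ is
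covered by open sets $U$ whose inclusion in $S/T$ lifts to a morphism
$\tau\colon U\to S$. Consider the automorphism
\[
\Phi\colon X\times U\longrightarrow X\times U,\qquad
(x,u)\longmapsto(\tau(u)x,u).
\]
We have $f(\tau(u)x)=f(x)+\pi(u)$ as morphisms $X\times U\to A$.
Therefore $\Phi$ maps the closed subscheme $X_0\times U=\{f(x)=0\}$
isomorphically onto the closed subscheme $X\times_AU=\{f(x)=\pi(u)\}$.

We now treat the boundary. As $S$ is transitive on $A$, generic
flatness shows that every $S$-stable closed subvariety of $X$ is flat
over $A$. This applies to $X$, to the components of $\Delta$ and to the
components of $X\setminus X_{\reg}$. Together with (C), it shows that
$X_0$ is equidimensional and Cohen--Macaulay, that no component of
$X_0$ lies in $\Supp\Delta$, and that $X_0\cap X_{\reg}$ is Gorenstein
with complement of codimension at least two in $X_0$. Thus
$\Delta|_{X_0}$ is well defined, and it is determined by the Cartier
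divisor that $m\Delta$ cuts on $X_0\cap X_{\reg}$. Finally, $\Phi$
preserves $X_{\reg}\times U$ and the Cartier divisor $m\Delta\times U$
on it. Hence it identifies the two boundaries.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fibration}]
By Theorem~\ref{thm:action}, $a_X(X)$ is a translate of an abelian
subvariety of $\Alb(X)$. By the universal property it is all of
$\Alb(X)$, and $S$ is transitive on $\Alb(X)$.

Let $X\to Z\to\Alb(X)$ be the Stein factorization. The algebra
$a_{X*}\cO_X$ is $S$-equivariant, so $S$ acts on $Z$. Every orbit in
$Z$ maps onto $\Alb(X)$ and is therefore dense. So $Z$ is a single
orbit. Being a projective quotient of the commutative group $S$, it is
an abelian variety. The universal property of $a_X$ now provides an
inverse to $Z\to\Alb(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abundance}]
Choose a positive multiple $l$ of $m$ such that $lD$ is Cartier and
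basepoint-free, and
\[
\cO_X(lD)\cong\cO_X(lN)\otimes a_X^*\alpha
\quad\text{with }\alpha\in\Pic^0(\Alb(X)).
\]
The group $S$ fixes the class of $lN$ because it preserves $\Delta$. It
fixes the class of $a_X^*\alpha$ because $\alpha$ is translation
invariant. Hence it fixes the class of $lD$, and the morphism
$\varphi\colon X\to\mathbb P^n$ defined by $|lD|$ is equivariant for a
homomorphism of algebraic groups $S\to\mathrm{PGL}_{n+1}$. This
homomorphism is trivial, since $H^0(S,\cO_S)=k$. Therefore $\varphi$ is
constant on $S$-orbits. Put $X^\circ=X_{\reg}\setminus\Supp\Delta$, an
$S$-stable open set.

We claim that $T$ is trivial. If not, choose a closed subgroup
$\mathbb G_m\subset T$. By (E), $X^\circ$ contains a nonempty
$\mathbb G_m$-stable affine open set $\Spec R$, where
$R=\bigoplus_{j\in\mathbb Z}R_j$. No nontrivial subgroup scheme of
$\mathbb G_m$ acts trivially, so the degrees which occur generate
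$\mathbb Z$. After inverting a homogeneous element, we may thus assume
that $R$ has a unit $y$ of degree one. Then $R=R_0[y^{\pm1}]$, and
$\Spec R=V\times\mathbb G_m$ with $V=\Spec R_0$. Shrink $V$ so that it
is smooth. The indeterminacy locus of
$V\times\mathbb P^1\dashrightarrow X$ has codimension at least two, so
after shrinking $V$ again we have a birational morphism
$\theta\colon V\times\mathbb P^1\to X$. Write
\[
\theta^*(K_X+\Delta)=K_{V\times\mathbb P^1}
+b_0\,(V\times\{0\})+b_\infty\,(V\times\{\infty\}).
\]
Here $b_0,b_\infty<1$, because $(X,\Delta)$ is klt by (C). On a curve
$\ell=\{v\}\times\mathbb P^1$ we get
\[
\theta^*D\cdot\ell=\theta^*N\cdot\ell=2-b_0-b_\infty>0 .
\]
But $\theta(\ell)$ is the closure of a $\mathbb G_m$-orbit, so
$\varphi$ contracts it and $\theta^*D\cdot\ell=0$. This contradiction
proves the claim.

Thus $S$ is an abelian variety. In the proof of
Theorem~\ref{thm:local} we may take $U=A'$, with $\tau$ the inclusion.
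This gives the product decomposition.

Finally, fix $x\in X^\circ$, and let $o\colon S\to X^\circ$ be the
orbit map $g\mapsto gx$. The bundle $o^*\cO_X(lD)$ is trivial because
$\varphi\circ o$ is constant. The bundle
$o^*\cO_X(lN)\cong o^*\omega_{X^\circ}^{-l}$ is trivial because the
differential of $g$ identifies the tangent spaces at $x$ and $gx$.
Hence $(a_X\circ o)^*\alpha$ is trivial. Up to a translation,
$a_X\circ o$ is the homomorphism $\rho\colon S\to\Alb(X)$, which is
onto by Corollary~\ref{cor:fibration} and Theorem~\ref{thm:action}. Its
dual therefore has finite kernel. So $\alpha$ is torsion, and
$D\sim_{\mathbb Q}N=-(K_X+\Delta)$.
\end{proof}

\begin{thebibliography}{Mum70}

\bibitem[Amb05]{Amb05}
F.~Ambro, \emph{The moduli b-divisor of an lc-trivial fibration},
Compos. Math. \textbf{141} (2005).

\bibitem[Bar71]{Bar71}
C.~M. Barton, \emph{Tensor products of ample vector bundles in
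characteristic $p$}, Amer. J. Math. \textbf{93} (1971).

\bibitem[Bri09]{Bri09}
M.~Brion, \emph{Anti-affine algebraic groups}, J. Algebra \textbf{321}
(2009).

\bibitem[Bri12]{Bri12}
M.~Brion, \emph{On connected automorphism groups of algebraic
varieties}, arXiv:1208.2430.

\bibitem[Cao19]{Cao19}
J.~Cao, \emph{Albanese maps of projective manifolds with nef
anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52}
(2019).

\bibitem[DG70]{DG70}
M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.

\bibitem[DM82]{DM82}
P.~Deligne and J.~S. Milne, \emph{Tannakian categories}, in Lecture
Notes in Math. \textbf{900}, Springer, 1982.

\bibitem[Eji17]{Eji17}
S.~Ejiri, \emph{Weak positivity theorem and Frobenius stable canonical
rings of geometric generic fibers}, J. Algebraic Geom. \textbf{26}
(2017).

\bibitem[Eji23]{Eji23}
S.~Ejiri, \emph{Splitting of algebraic fiber spaces with nef relative
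anti-canonical divisor and decomposition of $F$-split varieties},
arXiv:2308.11145.

\bibitem[EP23]{EP23}
S.~Ejiri and Zs.~Patakfalvi, \emph{The Demailly--Peternell--Schneider
conjecture is true in positive characteristic}, arXiv:2305.02157.

\bibitem[FGA05]{FGA05}
B.~Fantechi et al., \emph{Fundamental algebraic geometry}, Math.
Surveys Monogr. \textbf{123}, Amer. Math. Soc., 2005.

\bibitem[Fuj83]{Fuj83}
T.~Fujita, \emph{Vanishing theorems for semipositive line bundles}, in
Lecture Notes in Math. \textbf{1016}, Springer, 1983.

\bibitem[FZ26]{FZ26}
J.~Fan and L.~Zhang, \emph{The structure of varieties with nef
anticanonical divisor in positive characteristic}, arXiv:2611.19691.

\bibitem[HH89]{HH89}
M.~Hochster and C.~Huneke, \emph{Tight closure and strong
$F$-regularity}, M\'em. Soc. Math. France \textbf{38} (1989).

\bibitem[HW02]{HW02}
N.~Hara and K.-i. Watanabe, \emph{$F$-regular and $F$-pure rings vs.\
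log terminal and log canonical singularities}, J. Algebraic Geom.
\textbf{11} (2002).

\bibitem[Kaw85]{Kaw85}
Y.~Kawamata, \emph{Minimal models and the Kodaira dimension of
algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985).

\bibitem[LX26]{LX26}
Z.~Li and J.~Xu, \emph{Automorphism groups and homogeneous fibrations
on projective varieties with nef anticanonical divisors},
arXiv:2609.09976.

\bibitem[Mum70]{Mum70}
D.~Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem[Nor76]{Nor76}
M.~V. Nori, \emph{On the representations of the fundamental group},
Compos. Math. \textbf{33} (1976).

\bibitem[Pat14]{Pat14}
Zs.~Patakfalvi, \emph{Semi-positivity in positive characteristics},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014).

\bibitem[PSZ18]{PSZ18}
Zs.~Patakfalvi, K.~Schwede and W.~Zhang, \emph{$F$-singularities in
families}, Algebr. Geom. \textbf{5} (2018).

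\bibitem[PZ19]{PZ19}
Zs.~Patakfalvi and M.~Zdanowicz, \emph{The weak Beauville--Bogomolov
decomposition in characteristic $p\ge0$}, arXiv:1912.12742.

\bibitem[Sum74]{Sum74}
H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ.
\textbf{14} (1974).

\bibitem[Xu20]{Xu20}
J.~Xu, \emph{Homogeneous fibrations on log Calabi--Yau varieties},
Manuscripta Math. \textbf{162} (2020).

\bibitem[Zha26]{Zha26}
Y.~Zhang, \emph{A criterion for associated bundles and the weak
Beauville--Bogomolov decomposition}, arXiv:2608.10219.

\end{thebibliography}
\end{document}
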